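\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hk}{\mathfrak{h}}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\nk}{\mathfrak{n}}
\newcommand{\pk}{\mathfrak{p}}
\newcommand{\qk}{\mathfrak{q}}
\newcommand{\slk}{\mathfrak{sl}}
\newcommand{\Sk}{\mathfrak{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Mcc}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
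\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Adjoint cohomology of perfect Lie algebras]{Adjoint cohomology
of perfect Lie algebras and a question of Flato}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $N$, we construct a finite dimensional complex Lie algebra
which is perfect, not semisimple, and has no adjoint or coadjoint
cohomology in degrees $0,\dots,N$. So semisimplicity cannot be detected
by these cohomology spaces in any fixed range of degrees. More
generally, the adjoint cohomology of a perfect Lie algebra, relative to
a Levi factor, can be prescribed at will in degrees $1,\dots,N$.
\end{abstract}

\maketitle

\section{Introduction}

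The deformations of a Lie algebra $\g$ are governed by the graded Lie
algebra $\Mcc_a(\g)$ of skew multilinear maps from $\g$ to $\g$
\cite{NR}. Bracketing with the law of $\g$ is a differential on
$\Mcc_a(\g)$, with cohomology the adjoint cohomology $H^*(\g,\g)$.
Pinczon and Ushirobira \cite{PU} applied this formalism to standard
polynomials, and to the deformations and cyclic cohomology of quadratic
Lie algebras. When $\g$ is semisimple, the complex $\Mcc_a(\g)$ is
acyclic. This paper is concerned with the old problem of the converse:
how much of this acyclicity forces a perfect Lie algebra to be
semisimple?

Lie algebras and modules will be complex and finite dimensional. A Lie
algebra $\g$ is {\em perfect} if $[\g,\g]=\g$. We write $\Lambda^jV$ for
the exterior powers of a vector space $V$, $H^*(\g)$ for the cohomology
with trivial coefficients, $HL^*(\g)$ for the Leibniz cohomology with
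trivial coefficients, and $\ZZ_n$ for $\ZZ/n\ZZ$. The cohomology of a
topological space has complex coefficients.

The history of the problem is as follows (see \cite{BW} for an
account):

\begin{enumerate}

\item Flato asked whether a perfect Lie algebra with $H^1(\g,\g)=0$ is
semisimple. Angelopoulos \cite{An} showed that it need not be, and
Benayadi \cite{Be} found an example of dimension $25$. Perfect Lie
algebras with $H^0(\g,\g)=H^1(\g,\g)=0$ are called {\em sympathetic}.

\item Arnal, Benamor, Benayadi and Pinczon \cite{ABBP} showed that the
answer remains negative for sympathetic Lie algebras with
$H^2(\g)=H^2(\g,\g)=0$. For recent work on the vanishing of $H^1$ and on
rigidity, see \cite{GOR, FT}.

\item Pirashvili \cite{P2} conjectured that a perfect Lie algebra with
$H^i(\g,\g)=0$ for all $i$ is semisimple. By Poincar\'e duality, his
hypothesis amounts to $H^i(\g,\g^*)=0$ for all $i$. It is also
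equivalent to $HL^i(\g)=0$ for all $i>0$.

\end{enumerate}

The constructions known to us control the degrees $i\leq2$. They leave
open the possibility that a few more degrees would suffice to
characterize semisimple Lie algebras. We prove that no fixed number of
degrees does, even if all the above cohomology theories are used
together:

\begin{quote}
{\em For every $N$, there is a perfect, non semisimple Lie algebra $\g$,
with Levi factor $\sk$, such that for $0\leq i\leq N$,
\[ H^i(\g,\g)=H^i(\g,\g^*)=HL^{i+1}(\g)=0, \qquad
H^i(\g)\simeq H^i(\sk). \]}
\end{quote}

This is Theorem \ref{main}. The radical of $\g$ is nilpotent of class
$3$, the least possible value, and $\dim\g$ is at most exponential in
$N$. We do not settle Pirashvili's conjecture itself: our algebras have
non zero cohomology in higher degrees (\ref{limit}). What we show is
that each of its truncations is false.

Section \ref{S2} deals with the Lie algebra $\pk=\slk(V)\ltimes V$ and
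its powers. We determine the invariant cochains with values in maps
between exterior powers of $V$. They are standard polynomials in the
operators of exterior multiplication (\ref{std}), so the
$\times$-product of \cite{PU} tells how to multiply them.

In Section \ref{S3}, we associate a module over $\pk^m$ to a suitable
cubical subcomplex of an $m$-dimensional torus. In low degrees, the self
extensions of the module are given by the cohomology of the subcomplex
(\ref{cub}). Every finite simplicial complex can be obtained
(\ref{simp}). The decisive example is a necklace of squares which winds
around the $3$-torus (\ref{neck}). It closes up because $\slk(V)$ acts
trivially on the top exterior power of $V$, and it obstructs the outer
derivations which rescale the copies of $V$.

Section \ref{S4} is devoted to extensions of a power of $\pk$ by sums of
such modules. When the summands overlap sparsely, the center of the Levi
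group forbids almost all cochains of low degree (\ref{inv}). The few
that remain form a complex which we compute completely (\ref{adj}).

In Section \ref{S5}, we arrange the necklaces along a finite $2$-group.
The outer derivations then cancel exactly against the deformation
parameters of the necklaces, which gives the main result
(\ref{main}). Adding one more module, we obtain a perfect Lie algebra
whose relative adjoint cohomology is, up to a shift and in the given
range, the reduced cohomology of any prescribed finite simplicial
complex (\ref{univ}).

Several ideas come from elsewhere. Describing modules like ours by
quivers is classical in the theory of homogeneous bundles (see
\cite{OR}), and the necklace is a relative of the band modules of
Gelfand and Ponomarev \cite{GP}. The appearance of simplicial cohomology
parallels a theorem of Gerstenhaber and Schack on incidence algebras
\cite{GS}. The circular arrangement was suggested by Higman's group
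\cite{Hi}, and our graphs without short cycles are built by the method
of Margulis \cite{Ma}.

\section{Standard polynomials and cochains of $\slk(V)\ltimes V$}
\label{S2}

From now on, we fix an integer $N\geq2$, and we set
\[ n=N+3, \qquad V=\CC^n, \qquad \pk=\slk(V)\ltimes V. \]

\subsection{} \label{rel}

Let $\g=\sk\ltimes\nk$ be a Levi decomposition and $M$ a $\g$-module.
The $\sk$-invariant cochains of $\nk$ form a complex
\[ \Cb^j(\g,M)=\Hom_\sk(\Lambda^j\nk,M), \]
with the usual differential
\begin{align*}
d\phi(u_1,\dots,u_{j+1})
={}&\sum_i(-1)^{i+1}u_i\cdot\phi(\dots,\widehat{u_i},\dots)\\
&+\sum_{i<k}(-1)^{i+k}
\phi([u_i,u_k],\dots,\widehat{u_i},\dots,\widehat{u_k},\dots).
\end{align*}
Its cohomology $\Hb^*(\g,M)$ is the cohomology of $\g$ relative to
$\sk$. By the theorem of Hochschild and Serre \cite[Theorem 13]{HS},
\begin{equation}\label{HS}
H^k(\g,M)\simeq\bigoplus_{i+j=k}H^i(\sk)\otimes\Hb^j(\g,M).
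\end{equation}

If $\phi$ and $\psi$ are skew multilinear maps of degrees $p$ and $q$
with values in an associative algebra, we set, as in \cite{PU},
\[ (\phi\times\psi)(u_1,\dots,u_{p+q})=\sum_\sigma\sgn(\sigma)\,
\phi(u_{\sigma(1)},\dots,u_{\sigma(p)})\,
\psi(u_{\sigma(p+1)},\dots,u_{\sigma(p+q)}), \]
the sum being over the $(p,q)$-unshuffles. This product is associative,
and the powers of a linear map $e$ are given by the standard polynomials
$\Ac_j$:
\[ e^j(u_1,\dots,u_j)=\Ac_j(e(u_1),\dots,e(u_j))
=\sum_{\sigma\in\Sk_j}\sgn(\sigma)\,
e(u_{\sigma(1)})\cdots e(u_{\sigma(j)}). \]
When $\nk$ is Abelian and acts on $M$ by $\rho\colon\nk\to\End(M)$, the
differential of $\phi\in\Cb^j(\g,\End(M))$ is
\begin{equation}\label{dtimes}
d\phi=\rho\times\phi-(-1)^j\phi\times\rho.
\end{equation}

\subsection{}

Identify $\Lambda^nV$ with $\Lambda^0V=\CC$ by the determinant. The
simple $\slk(V)$-modules $V_a=\Lambda^aV$, $0\leq a\leq n-1$, are then
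indexed by $a\in\ZZ_n$. Let $\VV=\bigoplus_aV_a$, and define an
$\slk(V)$-equivariant map $e\colon V\to\End(\VV)$ by
\[ e(v)\colon V_a\to V_{a+1}, \qquad w\mapsto v\wedge w. \]
Notice that $e(v)$ maps $V_{n-1}$ to $V_0$.

\begin{lem}\label{std}
Let $0\leq j\leq n-1$ and $a,b\in\ZZ_n$. The space
\[ \Hom_{\slk(V)}(\Lambda^jV,\Hom(V_a,V_b)) \]
is zero unless $b=a+j$. In that case it is one-dimensional, and spanned
by the restriction of $e^j$.
\end{lem}

\begin{proof}
The action of the center of $\SL(V)$ gives the first claim. By Pieri's
rule, $\Lambda^jV\otimes\Lambda^aV$ is a multiplicity free
$\GL(V)$-module. The scalars act on it by a single character, so it is
multiplicity free over $\slk(V)$ too, and our space has dimension at
most $1$.

It remains to see that $e^j$ is not zero on $V_a$. Take $0\leq a\leq
n-1$. If $a+j\leq n$, then $e^j(v_1,\dots,v_j)w=j!\,v_1\wedge\dots\wedge
v_j\wedge w$. Otherwise, let $s=n-a$ and $t=j-s$. Choose a basis
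$v_1,\dots,v_n$ of $V$ with determinant $1$, and let $w\in V_a$ be the
wedge product of the basis vectors other than $v_{t+1},\dots,v_j$. A
term of the standard polynomial is non zero on $w$ only if the first $s$
operators applied are $e(v_{t+1}),\dots,e(v_j)$, in some order. Hence
\[ e^j(v_1,\dots,v_j)w=\pm\,s!\,t!\;v_1\wedge\dots\wedge v_t\neq0.
\qedhere \]
\end{proof}

\subsection{} \label{prod}

Let $X$ be a finite set, with a total order that only serves to fix
signs. For $x\in X$, let $\pk^x=\slk(V^x)\ltimes V^x$ be a copy of
$\pk$. We write
\[ \qk=\qk(X)=\bigoplus_{x\in X}\pk^x=\sk\ltimes U, \qquad
\sk=\bigoplus_x\slk(V^x), \qquad U=\bigoplus_xV^x. \]
For $a\in\ZZ_n^X$, let $V_a=\bigotimes_xV^x_{a_x}$, a simple
$\sk$-module. We denote by $\e_x$ the standard basis vectors of $\ZZ^X$,
and we use the same letter for a vector and for its class in $\ZZ_n^X$.
For $\alpha\in\NN^X$, we set $|\alpha|=\sum_x\alpha_x$,
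$\alpha_{<x}=\sum_{y<x}\alpha_y$ and $\alpha_{>x}=\sum_{y>x}\alpha_y$.

Define $e_x\colon U\to\End(\bigoplus_aV_a)$ by letting $e_x(u)$ act as
$e(u_x)$ on the factor of index $x$, where $u_x$ is the component of $u$
in $V^x$. If $x\neq y$, the values of $e_x$ and $e_y$ commute, so that
$e_x\times e_y=-e_y\times e_x$. Let $e^\alpha$ be the $\times$-product
of the $e_x^{\alpha_x}$, in increasing order of $x$. Then
\begin{equation}\label{signs}
e_x\times e^\alpha=(-1)^{\alpha_{<x}}e^{\alpha+\e_x}, \qquad
e^\alpha\times e_x=(-1)^{\alpha_{>x}}e^{\alpha+\e_x}.
\end{equation}
We denote by $e^\alpha_a$ the component of $e^\alpha$ with values in
$\Hom(V_a,V_{a+\alpha})$. Since
$\Lambda^jU=\bigoplus_{|\alpha|=j}\bigotimes_x\Lambda^{\alpha_x}V^x$,
Lemma \ref{std} gives:

\begin{cor}\label{basis}
Let $j\leq n-1$ and $a,b\in\ZZ_n^X$. The $e^\alpha_a$ with
$\alpha\in\NN^X$, $|\alpha|=j$ and $a+\alpha=b$ form a basis of
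$\Hom_\sk(\Lambda^jU,\Hom(V_a,V_b))$.
\end{cor}

\section{Cubical modules}\label{S3}

\subsection{}

We keep the notation of \ref{prod}. Let $P$ be a subset of $\ZZ_n^X$. A
{\em cube} of $P$ is a pair $(a,\alpha)$, with $\alpha\in\{0,1\}^X$,
such that $a+\beta\in P$ for all $\beta\in\{0,1\}^X$ with
$\beta\leq\alpha$. It spans a cell of dimension $|\alpha|$ in the
decomposition of the torus $(\RR/n\ZZ)^X$ into unit cubes. These cells
form a subcomplex of the torus, which we denote by $|P|$.

\begin{defn}
The set $P$ is {\em convex} if $(a,\alpha)$ is a cube of $P$ whenever
$\alpha\in\NN^X$, $|\alpha|\leq n-2$ and $a,\,a+\alpha\in P$. It is {\em
pointed} if $0\in P$ and $\e_x\notin P$ for all $x$.
\end{defn}

In particular, convexity forces all the entries of such an $\alpha$ to
be $0$ or $1$. Assume that $P$ is convex, and consider the $\sk$-module
\[ M(P)=\bigoplus_{a\in P}V_a. \]
For $v\in V^x$ and $w\in V_a$, set $v\cdot w=e_x(v)w$ if $a+\e_x\in P$,
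and $v\cdot w=0$ otherwise.

\begin{lem}\label{mod}
This makes $M(P)$ a $\qk$-module, on which $U$ acts nilpotently. If $P$
is pointed, the vector $m_0=1\in V_0$ is annihilated by $\qk$.
\end{lem}

\begin{proof}
The map $U\otimes M(P)\to M(P)$ is $\sk$-equivariant, so we must check
that the elements of $U$ act by commuting operators. Let $v\in V^x$,
$v'\in V^y$ and $w\in V_a$. If $a+\e_x+\e_y\notin P$, then $v\cdot
v'\cdot w$ and $v'\cdot v\cdot w$ are both zero. Otherwise, convexity
shows that $x\neq y$ and that $a+\e_x$, $a+\e_y\in P$, so both are equal
to $e_x(v)e_y(v')w$. This also shows that two elements of the same $V^x$
have zero product, whence the nilpotency. The last claim is clear.
\end{proof}

\subsection{}

Let $C^*(|P|)$ be the cellular cochain complex of $|P|$. We orient the
cubes so that the boundary is
\[ \partial(a,\alpha)=\sum_{x\,:\,\alpha_x=1}(-1)^{\alpha_{<x}}
\big((a+\e_x,\alpha-\e_x)-(a,\alpha-\e_x)\big). \]
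For $x\in X$, let $\omega_x\in C^1(|P|)$ be the cocycle equal to $1$ on
the edges $(a,\e_x)$ and to $0$ on the other edges.

\begin{prop}\label{cub}
Let $P$ be convex. For $j\leq n-2$, there are isomorphisms
\[ \Cb^j(\qk,\End(M(P)))\simeq C^j(|P|) \]
under which $d$ becomes the opposite of the cellular coboundary. The
identity of $M(P)$ corresponds to the constant function $1$, and the
cochain $u\mapsto(w\mapsto u_x\cdot w)$ corresponds to $\omega_x$.
\end{prop}

\begin{proof}
By Corollary \ref{basis} and convexity, the left hand side has a basis
formed by the $e^\alpha_a$, where $(a,\alpha)$ runs over the
$j$-dimensional cubes of $P$. We send $e^\alpha_a$ to the characteristic
function of $(a,\alpha)$. The last two claims are then immediate.

The action of $U$ is $\rho=\sum e^{\e_x}_a$, summed over the edges
$(a,\e_x)$ of $P$. Let $j\leq n-3$. By (\ref{signs}),
\[ \rho\times e^\alpha_a=\sum_{x\,:\,a+\alpha+\e_x\in P}
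(-1)^{\alpha_{<x}}e^{\alpha+\e_x}_a, \qquad
e^\alpha_a\times\rho=\sum_{x\,:\,a-\e_x\in P}
(-1)^{\alpha_{>x}}e^{\alpha+\e_x}_{a-\e_x}. \]
By convexity, the terms which occur are exactly those indexed by a cube
of $P$, and for them $\alpha_x=0$. So (\ref{dtimes}) gives
\[ de^\alpha_a=\sum_{x\,:\,\alpha_x=0}(-1)^{\alpha_{<x}}
\big(e^{\alpha+\e_x}_a-e^{\alpha+\e_x}_{a-\e_x}\big), \]
where terms not indexed by a cube of $P$ are omitted. This is the
opposite of the transpose of $\partial$.
\end{proof}

\subsection{}

We shall use two examples.

\begin{ex}\label{simp}
Let $K$ be a non empty finite simplicial complex with vertex set $X$,
and let $\sigma_0$ be a maximal face. Write $1_\sigma\in\{0,1\}^X$ for
the characteristic vector of a face $\sigma$, and set
\[ P_K=\{1_\sigma-1_{\sigma_0}\mid
\sigma\text{ a non empty face of }K\}\subset\ZZ_n^X. \]
Suppose that $1_\sigma+\alpha\equiv1_\tau$ mod $n$, with
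$\alpha\in\NN^X$ and $|\alpha|\leq n-2$. Then $\sigma\subset\tau$ and
$\alpha=1_\tau-1_\sigma$. All the sets between $\sigma$ and $\tau$ are
non empty faces, so $P_K$ is convex. It is pointed because $\sigma_0$ is
maximal. Up to translation, $|P_K|$ is the set of $t\in[0,1]^X$ such
that $\max_xt_x=1$ and the support of $t$ is a face of $K$. The map
$t\mapsto t/\sum_xt_x$ is a homeomorphism from this set onto the
geometric realization of $K$.
\end{ex}

The second example is the {\em necklace}
\[ R=\{(k-s,\,-k,\,k-t)\mid k\in\ZZ_n,\ s,t\in\{0,1\}\}
\subset\ZZ_n^3. \]

\begin{prop}\label{neck}
The set $R$ is convex and pointed. The complex $|R|$ has dimension $2$
and is homotopy equivalent to a circle. The values of $\omega_1$,
$\omega_2$, $\omega_3$ on a generator of $H_1(|R|,\ZZ)$ are $n$, $-n$,
$n$.
\end{prop}

\begin{proof}
Let $a$ and $a'$ be the points of $R$ with parameters $(k,s,t)$ and
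$(k',s',t')$. Suppose that $a'=a+\alpha$, with $\alpha\in\NN^3$ and
$|\alpha|\leq n-2$. Modulo $n$, one has
\[ \alpha_2\equiv k-k', \qquad \alpha_1+\alpha_2\equiv s-s', \qquad
\alpha_3+\alpha_2\equiv t-t'. \]
In the last two congruences, the left side lies in $[0,n-2]$ and the
right side in $[-1,1]$, so they are equalities. Two cases remain:
\begin{itemize}
\item[(i)] $k'=k$ and $\alpha=(s-s',0,t-t')$;
\item[(ii)] $k'=k-1$, $\alpha=\e_2$, $s=t=1$ and $s'=t'=0$.
\end{itemize}
In both cases $(a,\alpha)$ is a cube of $R$, so $R$ is convex. If $a=0$,
then $s=t=0$, which forces $\alpha=0$, so $R$ is pointed.

By (i) and (ii), $|R|$ consists of $n$ disjoint squares $R_k$, in the
directions $1$ and $3$, and of $n$ edges in the direction $2$, which go
from the lowest corner of $R_k$ to the highest corner of $R_{k-1}$.
Contracting each square gives a circle. To go from the highest corner of
$R_{k-1}$ to that of $R_k$, one takes the steps $-\e_2$, $\e_1$, $\e_3$.
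Doing so $n$ times describes a generator of $H_1(|R|,\ZZ)$.
\end{proof}

\section{A family of perfect Lie algebras and their cohomology}
\label{S4}

\subsection{}

\begin{defn}\label{conf}
A {\em configuration} consists of two non empty finite sets, the set $X$
of {\em sites} and the set $\Bc$ of {\em blocks}, together with the
following data for each $\gamma\in\Bc$:
\begin{enumerate}
\item a subset $Y_\gamma\subset X$ and a pointed convex set
$P_\gamma\subset\ZZ_n^{Y_\gamma}$;
\item two distinct sites $y_\gamma,z_\gamma\notin Y_\gamma$, called the
{\em guards} of $\gamma$.
\end{enumerate}
Let $X_\gamma=Y_\gamma\cup\{y_\gamma,z_\gamma\}$. The {\em incidence
graph} is the bipartite graph on $\Bc\sqcup X$ in which $\gamma$ is
joined to the sites of $X_\gamma$. The configuration is {\em sparse} if
every cycle of this graph passes through more than $N+2$ blocks.
\end{defn}

Fix a configuration and let $\qk=\qk(X)=\sk\ltimes U$. Extend the
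elements of $P_\gamma$ by zero outside $Y_\gamma$. The translate
$Q_\gamma=P_\gamma+\e_{y_\gamma}+\e_{z_\gamma}$ is a convex subset of
$\ZZ_n^X$, and we identify $|Q_\gamma|$ with $|P_\gamma|$. We write
$\omega^\gamma_x$ for the cocycle $\omega_x$ of this complex; it is zero
if $x\notin Y_\gamma$. Consider the $\qk$-module
\[ A_\gamma=M(Q_\gamma)
=M(P_\gamma)\otimes V^{y_\gamma}\otimes V^{z_\gamma}, \]
where $U$ acts trivially on the last two factors. Define
$c_\gamma\in\Hom_\sk(\Lambda^2U,A_\gamma)$ by
\[ c_\gamma(u,u')=m_0\otimes
(u_{y_\gamma}\otimes u'_{z_\gamma}-u'_{y_\gamma}\otimes u_{z_\gamma}). \]
The values of $c_\gamma$ are annihilated by $U$ (Lemma \ref{mod}), so
$c_\gamma$ is a $2$-cocycle of the Abelian Lie algebra $U$. Let
$A=\bigoplus_\gamma A_\gamma$, and let $\nk=U\oplus A$ be the
corresponding extension:
\[ [u,u']=\sum_\gamma c_\gamma(u,u'), \qquad [u,w]=u\cdot w, \qquad
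[w,w']=0, \]
for $u,u'\in U$ and $w,w'\in A$. This bracket is $\sk$-equivariant, so
we can form
\[ \g=\sk\ltimes\nk, \]
the {\em Lie algebra of the configuration}.

\begin{prop}\label{perf}
The Lie algebra $\g$ is perfect and not semisimple. Its radical is
$\nk$, which is nilpotent.
\end{prop}

\begin{proof}
One has $[\nk,\nk]\subset A$, the ideal $A$ is Abelian, and $U$ acts
nilpotently on it. So $\nk$ is a non zero nilpotent ideal, with
semisimple quotient. Because of the guards, $A$ contains no trivial
$\sk$-module, and neither do $U$ and $\sk$. Hence $[\sk,\g]=\g$.
\end{proof}

\subsection{}

For the rest of this Section, the configuration is assumed to be sparse.
Given a set $J$ of blocks, we say that a guard of $\gamma\in J$ is {\em
free} if it does not belong to $X_{\gamma'}$ for any other $\gamma'\in
J$. If $J$ has a single element, both guards are free.

\begin{lem}\label{free}
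If $2\leq|J|\leq N+2$, at least two blocks of $J$ have a free guard.
\end{lem}

\begin{proof}
Consider the subgraph of the incidence graph spanned by $J$ and by the
sites adjacent to at least two blocks of $J$. By sparseness it is a
forest. Having at least two vertices, it has two vertices of degree at
most $1$. These cannot be sites, so they are blocks. Each of them shares
at most one site with the rest of $J$, and it has two guards.
\end{proof}

\begin{prop}\label{inv}
\hfill
\begin{enumerate}
\item An $\sk$-invariant multilinear form on $\g$ in at most $N+2$
variables vanishes as soon as one argument lies in $\nk$.
\item For $j\leq N+1$, one has
\[ \Cb^j(\g,\g)=\Hom_\sk(\Lambda^jU,\g)\oplus\bigoplus_{\gamma\in\Bc}
\Hom_\sk(\Lambda^{j-1}U\otimes A_\gamma,A_\gamma). \]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive $n$-th root of unity, and let $\zeta_x$ be
the scalar matrix $\zeta$ in $\SL(V^x)$. It commutes with all maps of
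$\sk$-modules. It acts by $\zeta$ on $V^x$, and on $A_\gamma$ if $x$ is
a guard of $\gamma$. It acts trivially on $\sk$, on $V^y$ if $y\neq x$,
and on $A_\gamma$ if $x\notin X_\gamma$.

(1) Let $T$ be a tensor product of at most $N+2=n-1$ factors, each of
the form $\sk$, $V^x$ or $A_\gamma$, and not all equal to $\sk$. Let $J$
be the set of blocks that occur in $T$. If $J$ is empty, choose $x$ such
that $V^x$ occurs. Otherwise, let $x$ be a free guard of a block of $J$.
Then $\zeta_x$ acts on $T$ by $\zeta^l$, with $1\leq l\leq n-1$. So $T$
has no non zero invariant linear form.

(2) Let $T$ be a tensor product of $j$ factors of the form $V^x$ or
$A_\gamma$, and suppose that the set $J$ of blocks that occur is not
empty. We must show that there is no non zero $\sk$-map from $T$ to
$\pk^y$, and none from $T$ to $A_\tau$ unless $J=\{\tau\}$ and $A_\tau$
occurs only once.

The set $J$ has at least two distinct free guards, so it has one, say
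$x$, which is different from $y$. Then $\zeta_x$ acts trivially on
$\pk^y$ and by a scalar other than $1$ on $T$. This settles the target
$\pk^y$.

If $J\neq\{\tau\}$, apply Lemma \ref{free} to $J\cup\{\tau\}$, which has
at most $N+2$ elements. Some block other than $\tau$ has a free guard
$x$. Then $\zeta_x$ acts trivially on $A_\tau$ and by a scalar other
than $1$ on $T$.

Finally, let $J=\{\tau\}$, and let $x$ be a guard of $\tau$. Then
$\zeta_x$ acts by $\zeta$ on $A_\tau$ and by $\zeta^l$ on $T$, where $l$
is the number of factors equal to $A_\tau$ or $V^x$. As $1\leq l<n$, a
non zero map requires $l=1$.
\end{proof}

\begin{cor}\label{coadj}
For $0\leq i\leq N$, one has
\[ H^i(\g)\simeq H^i(\sk), \qquad H^i(\g,\g^*)=0, \qquad
HL^{i+1}(\g)=0. \]
\end{cor}

\begin{proof}
By Proposition \ref{inv} (1), $\Cb^j(\g,\CC)$ and $\Cb^j(\g,\g^*)$
vanish for $1\leq j\leq N+1$, and $\Cb^0(\g,\g^*)=(\sk^*)^\sk=0$. The
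first two claims follow from (\ref{HS}).

The Leibniz complex of $\g$ consists in degree $k$ of all $k$-linear
forms on $\g$. The natural action of $\g$ on it commutes with the
differential and is trivial in cohomology \cite[Section 10.6]{Lo}. As
$\sk$ is semisimple, $HL^*(\g)$ is computed by the $\sk$-invariant
forms, and so is $HL^*(\sk)$. By Proposition \ref{inv} (1), the
projection $\g\to\sk$ identifies these two complexes in degrees at most
$N+2$. Hence $HL^k(\g)\simeq HL^k(\sk)$ for $k\leq N+1$. The Leibniz
cohomology of a semisimple Lie algebra vanishes in positive degrees
\cite{P1}, whence the last claim.
\end{proof}

\subsection{}

We can now write down the adjoint complex. Let $E_x\in\Cb^1(\g,\g)$ be
the projection of $\nk$ onto its summand $V^x$. By Proposition
\ref{cub}, an element $\phi\in C^{j-1}(|P_\gamma|)$ is a cochain of $U$
with values in $\End(A_\gamma)$. It defines an element $\widehat\phi$ of
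$\Hom_\sk(\Lambda^{j-1}U\otimes A_\gamma,A_\gamma)\subset\Cb^j(\g,\g)$
by
\[ \widehat\phi(u_1,\dots,u_{j-1},w)=\phi(u_1,\dots,u_{j-1})\,w. \]

\begin{lem}\label{cx}
In degrees at most $N+1$, the complex $\Cb^*(\g,\g)$ is the direct sum
of the lines $\CC E_x$, in degree $1$, of the lines $\CC c_\gamma$, in
degree $2$, and of the spaces $C^{j-1}(|P_\gamma|)$, in degree $j$. In
this range the differential is given by
\begin{gather*}
dc_\gamma=0, \qquad
dE_x=\sum_\gamma\widehat{\omega^\gamma_x}
+\sum_{\gamma\,:\,x\in\{y_\gamma,z_\gamma\}}c_\gamma,\\
d\widehat\phi=
\begin{cases}
\widehat{d\phi}-\phi(0)\,c_\gamma
&\text{if }\phi\in C^0(|P_\gamma|),\\
\widehat{d\phi}&\text{if }\phi\in C^{k}(|P_\gamma|),\ k\geq1,
\end{cases}
\end{gather*}
where $\phi(0)$ is the value of $\phi$ at the vertex $0$ of $P_\gamma$.
\end{lem}

\begin{proof}
In view of Proposition \ref{inv} (2), for the first claim we have to
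compute $\Hom_\sk(\Lambda^jU,\g)$ for $j\leq N+1=n-2$. There are no non
zero maps to $\sk$: the elements $\zeta_x$ force $j=0$, and
$\sk^\sk=0$. By Corollary \ref{basis} with $a=0$, the maps to $V^x$ are
the multiples of $E_x$. By the same Corollary, the maps to $A_\gamma$
have a basis indexed by the $\alpha\in\NN^X$ with $|\alpha|=j$ whose
class lies in $Q_\gamma$. Such an $\alpha$ is of the form
$\beta+\e_{y_\gamma}+\e_{z_\gamma}$, with $\beta\in\NN^{Y_\gamma}$ and
$\beta\in P_\gamma$. By convexity $(0,\beta)$ is a cube of $P_\gamma$,
so $\beta=0$ because $P_\gamma$ is pointed. We only get the multiples of
$c_\gamma$.

The cochain $c_\gamma$ has values in the center of $\nk$ and vanishes if
an argument is in $[\nk,\nk]$. So $dc_\gamma=0$. Next, for $u,u'\in U$
and $w\in A$,
\[ dE_x(u,w)=u_x\cdot w, \qquad dE_x(u,u')=[u_x,u']+[u,u'_x], \]
and the formula for $dE_x$ follows.

Let $\phi\in C^k(|P_\gamma|)$, with $k+2\leq N+1$. Then $d\widehat\phi$
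has values in the ideal $A_\gamma$. For $w\in A_\gamma$, the formula of
\ref{rel} gives
\begin{align*}
d\widehat\phi(u_1,\dots,u_{k+1},w)
&=\sum_i(-1)^{i+1}\Big(u_i\cdot\phi(\dots,\widehat{u_i},\dots)w
-\phi(\dots,\widehat{u_i},\dots)(u_i\cdot w)\Big)\\
&=d\phi(u_1,\dots,u_{k+1})\,w.
\end{align*}
By the first claim, $d\widehat\phi-\widehat{d\phi}$ is then zero if
$k\geq1$, and is a multiple of $c_\gamma$ if $k=0$. In the latter case,
$d\widehat\phi(u,u')=-\phi(c_\gamma(u,u'))=-\phi(0)\,c_\gamma(u,u')$.
\end{proof}

Define the {\em period map} of the configuration by
\[ \pi\colon\CC^X\to\bigoplus_{\gamma\in\Bc}H^1(|P_\gamma|), \qquad
\pi(t)=\Big(\sum_xt_x[\omega^\gamma_x]\Big)_{\gamma\in\Bc}. \]
We denote reduced cohomology by $\Ht^*$.

\begin{thm}\label{adj}
Let $\g$ be the Lie algebra of a sparse configuration. Then
$\Hb^0(\g,\g)=0$, and
\begin{align*}
\Hb^1(\g,\g)&\simeq\ker(\pi)\oplus\bigoplus_\gamma\Ht^0(|P_\gamma|),\\
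\Hb^2(\g,\g)&\simeq\operatorname{coker}(\pi),\\
\Hb^j(\g,\g)&\simeq\bigoplus_\gamma H^{j-1}(|P_\gamma|)
\qquad(3\leq j\leq N).
\end{align*}
\end{thm}

\begin{proof}
Let $1_\gamma\in C^0(|P_\gamma|)$ be the constant function. By Lemma
\ref{cx}, $d\widehat{1_\gamma}=-c_\gamma$. So the $\widehat{1_\gamma}$
and the $c_\gamma$ span an acyclic subcomplex, and we may divide by it.
In degrees at most $N+1$, the quotient is the sum of the complexes
$C^{*-1}(|P_\gamma|)/\CC1_\gamma$, whose cohomology is
$\Ht^{*-1}(|P_\gamma|)$, and of a copy of $\CC^X$ in degree $1$, spanned
by the $E_x$. The differential maps $E_x$ to the cocycle
$(\omega^\gamma_x)_\gamma$. The result follows.
\end{proof}

\section{Application to Flato's question}\label{S5}

\subsection{}

By Theorem \ref{adj}, we need a sparse configuration of necklaces whose
period map is bijective.

\begin{lem}\label{group}
There are a finite $2$-group $\Gamma$ and elements
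$g_1,\dots,g_5\in\Gamma$ such that no non empty reduced word of length
at most $2N+4$ in the $g_i^{\pm1}$ is equal to $1$. One can take
$|\Gamma|\leq C_0^N$, where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
The matrices
$a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely
generate a subgroup of $\SL(2,\ZZ)$ (Sanov's theorem). Hence so do the
five matrices $h_i=a^iba^{-i}$, $1\leq i\leq5$. Let $\kappa$ be the
largest operator norm of the $h_i^{\pm1}$. If $h$ is a non empty reduced
word of length at most $2N+4$ in them, then $h-1$ is a non zero integer
matrix with entries at most $\kappa^{2N+4}+1$ in absolute value. Let
$2^k$ be the least power of $2$ exceeding this number, and let $g_i$ be
the reduction of $h_i$ modulo $2^k$. The $g_i$ lie in the kernel
$\Gamma$ of $\SL(2,\ZZ/2^k\ZZ)\to\SL(2,\ZZ/2\ZZ)$, a $2$-group of order
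at most $2^{4k}$.
\end{proof}

Define the {\em basic configuration} as follows. The sets $X$ and $\Bc$
are two copies of $\Gamma$. For $\gamma\in\Bc$,
\[ Y_\gamma=\{\gamma g_1,\gamma g_2,\gamma g_3\}, \qquad
y_\gamma=\gamma g_4, \qquad z_\gamma=\gamma g_5, \]
and $P_\gamma$ is the necklace $R$, its $i$-th coordinate being placed
at the site $\gamma g_i$. The five sites are distinct by Lemma
\ref{group}.

\begin{prop}\label{basic}
The basic configuration is sparse and its period map is bijective.
\end{prop}

\begin{proof}
Consider a cycle $\gamma_1,x_1,\dots,\gamma_l,x_l$ of the incidence
graph, with indices modulo $l$. Write
$x_r=\gamma_rg_{i_r}=\gamma_{r+1}g_{j_r}$. One has $i_r\neq j_r$ because
$\gamma_r\neq\gamma_{r+1}$, and $j_r\neq i_{r+1}$ because $x_r\neq
x_{r+1}$. So $g_{i_1}g_{j_1}^{-1}\cdots g_{i_l}g_{j_l}^{-1}$ is a
reduced word of length $2l$ which is equal to $1$. Hence $l>N+2$.

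By Proposition \ref{neck}, $\pi$ is $n$ times the endomorphism of
$\CC^\Gamma$ given by
\[ (t_x)_{x\in\Gamma}\longmapsto
(t_{\gamma g_1}-t_{\gamma g_2}+t_{\gamma g_3})_{\gamma\in\Gamma}. \]
This is the action of $g_1-g_2+g_3$ in the regular representation, and
it has an integer matrix. The element $g_1-g_2+g_3$ has augmentation
$1$. As $\Gamma$ is a $2$-group, the augmentation ideal of
$\mathbb{F}_2[\Gamma]$ is nilpotent, so this element is invertible in
$\mathbb{F}_2[\Gamma]$. The determinant of our matrix is therefore odd,
and in particular not zero.
\end{proof}

\subsection{}

Here is the main result.

\begin{thm}\label{main}
There is a constant $C$ with the following property. For every
$N\geq2$, there exists a perfect, non semisimple complex Lie algebra
$\g$, of dimension at most $C^N$, with Levi factor $\sk$ and with a
nilpotent radical of class $3$, such that for $0\leq i\leq N$:
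\begin{enumerate}
\item $H^i(\g,\g)=0$;
\item $H^i(\g,\g^*)=0$ and $HL^{i+1}(\g)=0$;
\item $H^i(\g)\simeq H^i(\sk)$.
\end{enumerate}
In particular, $\g$ is sympathetic and rigid.
\end{thm}

\begin{proof}
Let $\g$ be the Lie algebra of the basic configuration. It is perfect
and not semisimple by Proposition \ref{perf}. Each $|P_\gamma|$ has the
homotopy type of a circle, and $\pi$ is bijective. So Theorem \ref{adj}
gives $\Hb^j(\g,\g)=0$ for $j\leq N$, and (1) follows from (\ref{HS}).
Claims (2) and (3) are Corollary \ref{coadj}. Rigidity follows from
$H^2(\g,\g)=0$ \cite{NR}.

The values of the $c_\gamma$ are central in $\nk$. So the third and
fourth terms of the lower central series of $\nk$ are $U\cdot U\cdot A$
and $U\cdot U\cdot U\cdot A$. The first is not zero, because $R$
contains a square. The second is zero, because $R$ is convex and has no
cube of dimension $3$. Finally, $R$ has $4n$ points and $\dim
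V_a\leq8^n$ for $a\in\ZZ_n^3$, so that
\[ \dim\g\leq|\Gamma|\,(n^2+n+4n^3\,8^n). \qedhere \]
\end{proof}

The same construction produces any cohomology one wishes.

\begin{thm}\label{univ}
Let $N\geq2$ and let $K$ be a non empty finite simplicial complex. There
exists a perfect, non semisimple Lie algebra $\g$ with trivial center,
which satisfies (2) and (3) of Theorem \ref{main}, and such that
\[ \Hb^j(\g,\g)\simeq\Ht^{j-1}(K) \qquad (1\leq j\leq N). \]
\end{thm}

\begin{proof}
Let $m$ be the number of vertices of $K$. Take the disjoint union of
$m+2$ copies of the basic configuration, and choose one site in each
copy. Add a block $\tau$ whose guards are two of these sites, with
$Y_\tau$ formed by the other $m$, and with $P_\tau=P_K$ (Example
\ref{simp}). No cycle of the incidence graph passes through $\tau$,
since its neighbors lie in different copies. So the new configuration is
sparse.

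By Proposition \ref{basic}, the period map becomes bijective when it is
followed by the projection onto
$\bigoplus_{\gamma\neq\tau}H^1(|P_\gamma|)$. Hence it is injective, with
cokernel isomorphic to $H^1(K)$. We conclude by Proposition \ref{perf},
Corollary \ref{coadj} and Theorem \ref{adj}.
\end{proof}

\begin{cor}
For any non negative integers $b_1,\dots,b_N$, there is a perfect Lie
algebra $\g$ with trivial center such that $\dim\Hb^j(\g,\g)=b_j$ for
$1\leq j\leq N$. In particular, the first non zero adjoint cohomology
space of a perfect Lie algebra can occur in any positive degree, with
any positive dimension.
\end{cor}

\begin{proof}
Take for $K$ a wedge of spheres, with $b_j$ spheres of dimension $j-1$
for each $j$. The second claim follows from the first and from
(\ref{HS}).
\end{proof}

\subsection{}

We end with the limits of these results.

\begin{rem}
The class $3$ in Theorem \ref{main} cannot be lowered. Let
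$\g=\sk\ltimes\nk$ be perfect, with $\nk\neq0$ nilpotent of class at
most $2$, and let $W$ be an $\sk$-stable complement of $[\nk,\nk]$ in
$\nk$. The map equal to $0$ on $\sk$, $1$ on $W$ and $2$ on $[\nk,\nk]$
is a derivation with non zero trace. Inner derivations of a perfect Lie
algebra have trace zero, so $H^1(\g,\g)\neq0$. This is the trace
argument used in \cite{BW} for an Abelian radical.
\end{rem}

\begin{rem}\label{limit}
The Lie algebra $\g$ of a configuration is never a counterexample to
Pirashvili's conjecture. Indeed, $\pk^x$ is a retract of $\g$, and
$\hk\mapsto H^*(\hk,\hk^*)$ is a contravariant functor. The complex
$\Cb^*(\pk,\pk^*)$ is reduced to the line
$\Hom_{\slk(V)}(\Lambda^{n-1}V,V^*)$. Hence $H^{N+2}(\g,\g^*)\neq0$, and
Poincar\'e duality gives $H^{\dim\g-N-2}(\g,\g)\neq0$. If the conjecture
is true, Theorem \ref{main} shows that the non zero adjoint cohomology
it predicts may lie at distance at least $\log\dim\g/\log C$ from both
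ends of the complex $\Mcc_a(\g)$.
\end{rem}

\begin{rem}
By Proposition \ref{inv} (1), the algebras of Theorem \ref{main} are not
quadratic. For a quadratic Lie algebra, the setting of \cite{PU}, the
adjoint and coadjoint cohomologies coincide. We do not know whether they
can vanish in an arbitrarily long initial range when the algebra is not
semisimple.
\end{rem}

\begin{thebibliography}{ABBP}

\bibitem[An]{An} E. Angelopoulos, {\em Alg\`ebres de Lie $\g$
satisfaisant $[\g,\g]=\g$, $\operatorname{Der}\g=\operatorname{ad}\g$},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 306} (1988), 523--525.

\bibitem[ABBP]{ABBP} D. Arnal, H. Benamor, S. Benayadi and G. Pinczon,
{\em Une alg\`ebre de Lie non semi-simple rigide et sympathique},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 315} (1992), 261--263.

\bibitem[Be]{Be} S. Benayadi, {\em Structure of perfect Lie algebras
without center and outer derivations}, Ann. Fac. Sci. Toulouse Math. (6)
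{\bf 5} (1996), 203--231.

\bibitem[BW]{BW} D. Burde and F. Wagemann, {\em Sympathetic Lie algebras
and adjoint cohomology for Lie algebras}, arXiv:1908.05963.

\bibitem[FT]{FT} E. Fern\'andez and P. Tirao, {\em Rigid Lie algebras
from semisimple Lie algebras and their symplectic modules},
arXiv:2611.10747.

\bibitem[GOR]{GOR} Y. Gan, B. Omirov and J. Ruan, {\em Lie algebras with
only inner derivations and applications to finite $p$-groups},
arXiv:2605.04602.

\bibitem[GP]{GP} I. M. Gelfand and V. A. Ponomarev, {\em Indecomposable
representations of the Lorentz group}, Russian Math. Surveys {\bf 23}
(1968), no. 2, 1--58.

\bibitem[GS]{GS} M. Gerstenhaber and S. D. Schack, {\em Simplicial
cohomology is Hochschild cohomology}, J. Pure Appl. Algebra {\bf 30}
(1983), 143--156.

\bibitem[Hi]{Hi} G. Higman, {\em A finitely generated infinite simple
group}, J. London Math. Soc. {\bf 26} (1951), 61--64.

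\bibitem[HS]{HS} G. Hochschild and J.-P. Serre, {\em Cohomology of Lie
algebras}, Ann. of Math. (2) {\bf 57} (1953), 591--603.

\bibitem[Lo]{Lo} J.-L. Loday, {\em Cyclic homology}, Grundlehren Math.
Wiss. {\bf 301}, Springer, Berlin, 1992.

\bibitem[Ma]{Ma} G. A. Margulis, {\em Explicit constructions of graphs
without short cycles and low density codes}, Combinatorica {\bf 2}
(1982), 71--78.

\bibitem[NR]{NR} A. Nijenhuis and R. W. Richardson, {\em Deformations of
Lie algebra structures}, J. Math. Mech. {\bf 17} (1967), 89--105.

\bibitem[OR]{OR} G. Ottaviani and E. Rubei, {\em Quivers and the
cohomology of homogeneous vector bundles}, Duke Math. J. {\bf 132}
(2006), 459--508.

\bibitem[PU]{PU} G. Pinczon and R. Ushirobira, {\em New applications of
graded Lie algebras to Lie algebras, generalized Lie algebras and
cohomology}, J. Lie Theory {\bf 17} (2007), 633--667.

\bibitem[P1]{P1} T. Pirashvili, {\em On Leibniz homology}, Ann. Inst.
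Fourier (Grenoble) {\bf 44} (1994), 401--411.

\bibitem[P2]{P2} T. Pirashvili, {\em On strongly perfect Lie algebras},
Comm. Algebra {\bf 41} (2013), 1619--1625.

\end{thebibliography}

\end{document}
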